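\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Cliff}{Cliff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{example}[theorem]{Example}

\title{Curves of least genus on the intermediate Jacobian of a cubic threefold}
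\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least genus of a curve whose Jacobian surjects onto the intermediate Jacobian of a very general complex cubic threefold: it is $9$. This solves a problem posed by Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder. As part of the proof, we show that this intermediate Jacobian is not isogenous to the Prym variety of a double cover of a curve of genus $3$ with six branch points.
\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{The problem of the least genus}
Every complex abelian variety $A$ is a quotient of the Jacobian of a smooth, connected, projective curve. We write $g_{\min}(A)$ for the least genus of such a curve. If $A$ is simple, it is also the least geometric genus of a curve lying on $A$. This number depends only on the isogeny class of $A$, and a lower bound for it has to take into account curves of every degree.

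Pirola \cite{Pir95} proved that $g_{\min}(A)>g(g-1)/2$ for a very general $A$ of dimension $g\geq 4$. Together with the Prym construction, this gives the values $7$ and $11$ in dimensions $4$ and $5$. Curves of small genus on very general Jacobians and Prym varieties are studied in \cite{BP89}, \cite{Mar13} and \cite{NP94}.

The intermediate Jacobian $J(Y)$ of a smooth cubic threefold $Y\subset\PP^4$ is a principally polarized abelian variety of dimension $5$. Clemens and Griffiths \cite{CG72} proved that $Y$ is irrational by showing that $J(Y)$ is not a product of Jacobians. For very general $Y$, it is not even isogenous to a Jacobian. This result is due to Naranjo and Pirola \cite{NP18}, and de Gaay Fortman and Schreieder \cite{dGFS25} proved it for all powers of $J(Y)$. Thus $g_{\min}(J(Y))\geq 6$. In the other direction, projection from a general line of $Y$ presents $J(Y)$ as a Prym variety and gives a curve of genus $11$. The problem of finding the exact value of $g_{\min}(J(Y))$ is posed in \cite[\S 5]{EHK26}.

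\subsection*{Results}
We work over $\C$. A property holds for a \emph{very general} point of a variety if it holds outside a countable union of proper closed subsets. Our main result is the following.

\begin{theorem}[\ref{thm:main}]\label{intro:main}
Let $Y$ be a very general cubic threefold. Then $g_{\min}(J(Y))=9$.
\end{theorem}

The curves of genus $9$ come from the lines of $Y$ whose discriminant quintic has two nodes. These lines were studied by Lahoz, Naranjo and Rojas \cite{LNR23}, and we include a short proof that they exist. The new content of the theorem is the lower bound, that is, the exclusion of the genera $6$, $7$ and $8$. We do not determine whether all curves of genus $9$ on $J(Y)$ arise from such lines.

One case of the lower bound requires a separate argument:

\begin{theorem}[\ref{thm:prym}]\label{intro:prym}
The intermediate Jacobian of a very general cubic threefold is not isogenous to the Prym variety of a double cover of a smooth curve of genus $3$ branched at six points.
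\end{theorem}

Theorem \ref{intro:main} also gives a quantitative form of the irrationality of a very general $Y$. Whatever the degree of a dominant rational map $\PP^3\dashrightarrow Y$, one cannot resolve it by smooth blowing-ups without blowing up a curve of genus at least $9$ (Corollary \ref{cor:unirational}).

\subsection*{On the proofs of Theorems \ref{intro:main} and \ref{intro:prym}}
A curve $C$ on a very general $J(Y)$ follows all ten parameters of $Y$. Its holomorphic forms split as $V\oplus W$, where $V$ comes from $J(Y)$, and the deformations annihilate the products of forms in $V$ with forms in $W$. This kind of infinitesimal argument is well established, see for example \cite{Pir95} and \cite{NP18}. We combine it with a special feature of cubic threefolds: the conormal space of their period locus consists of quadrics without common zeros. This is enough in genus $6$ and $7$. In genus $8$ we also let $C$ move in the complementary abelian threefold. A study of its normal bundle then shows that $C$ must be a double cover as in Theorem \ref{intro:prym}.

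To exclude these covers we let $J(Y)$ specialize to a hyperelliptic Jacobian. This specialization is due to Collino \cite{Col82}, and it was applied to isogeny questions in \cite{NP18} and \cite{dGFS25}. In our case the special fibre alone gives no contradiction, because a general hyperelliptic Jacobian of genus $5$ is isogenous to a Prym variety of the type in question (Example \ref{ex:bigonal}). We therefore specialize the quadrics through the Prym-canonical curve as well. Their limits are polar quadrics of the secant variety of a rational normal quartic, and this turns out to be impossible.

\subsection*{Outline}
In Section \ref{sec:generalities} we recall the facts on intermediate Jacobians that we need, and prove two lemmas on polar quadrics. In Section \ref{sec:families} we set up the infinitesimal argument and exclude curves of genus at most $7$ (Proposition \ref{prop:seven}).

Sections \ref{sec:eight} and \ref{sec:covers} deal with genus $8$. The first reduces the problem to double covers (Theorem \ref{thm:eight}), and the second proves Theorem \ref{intro:prym}. In Section \ref{sec:nine} we construct the curves of genus $9$ and complete the proof of Theorem \ref{intro:main}.

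\section{Generalities on intermediate Jacobians}\label{sec:generalities}

\subsection{The triple point of the theta divisor}
For a vector space $V$, we denote by $\PP(V)$ the projective space whose linear forms are the elements of $V$. Let $Y$ be a smooth cubic threefold and $V=H^0(J(Y),\Omega^1)$.

\begin{theorem}[Mumford; see \cite{Bea82}]\label{thm:triple}
The theta divisor of $J(Y)$ has exactly one singular point. It has multiplicity $3$, and its projectivized tangent cone in $\PP(V)$ is isomorphic to $Y$.
\end{theorem}

In particular, intermediate Jacobians form an irreducible locus of dimension $10$ in $\mathcal A_5$. We always take as equation of $Y$ the equation $F\in\Sym^3V$ of this tangent cone.

\begin{definition}
For a cubic form $F\in\Sym^3V$, the space of \emph{polar quadrics} $I_F\subset\Sym^2V$ is the span of the partial derivatives of $F$.
\end{definition}

When $F$ defines a smooth cubic, $I_F$ has dimension $5$ and has no common zero in $\PP(V)$. The next lemma is classical. We recall a proof whose notation we will use again.

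\begin{lemma}\label{lem:conormal}
Consider a family of smooth cubic threefolds over a smooth variety $B$ of dimension $10$, whose period map is an immersion. At each $b\in B$, the codifferential $\Sym^2V\to T_b^\vee B$ of the period map is surjective with kernel $I_F$.
\end{lemma}
\begin{proof}
Choose a period matrix $\tau(b)$ on a small ball in $B$. The translate of the theta divisor that is singular at the origin is symmetric, by uniqueness of the singular point. Hence it is defined by a theta function $\vartheta(\tau(b),z)$ with half-integral characteristic. There are finitely many characteristics, and vanishing to order at least $3$ is a closed analytic condition, so a single characteristic serves on the whole ball. The term of degree $3$ of $\vartheta$ is $F$.

Differentiating the identities $\partial_i\vartheta(\tau(b),0)=0$ and applying the heat equation, we find $\sum_{j,k}\partial_i\partial_j\partial_kF\,d\tau_{jk}=0$. So $I_F$ is contained in the kernel, and both spaces have dimension $5$.
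\end{proof}

\subsection{The hyperelliptic limit}\label{subs:hyperelliptic}
\begin{theorem}[Collino, \cite{Col82}]\label{thm:collino}
The closure in $\mathcal A_5$ of the locus of intermediate Jacobians of smooth cubic threefolds contains the Jacobians of the hyperelliptic curves of genus $5$.
\end{theorem}

A very general hyperelliptic Jacobian has endomorphism ring $\Z$, and endomorphisms specialize injectively. Therefore $\End J(Y)=\Z$ for very general $Y$; in particular $J(Y)$ is simple.

Let $X\colon y^2=f(z)$ be hyperelliptic of genus $5$, and put $x_k=z^k\,dz/y$ for $0\leq k\leq 4$. By the theorems of Riemann and Clifford, the theta divisor of $J(X)$ has only one point of multiplicity at least $3$, namely $2g^1_2$. By Kempf's theorem \cite[VI.2]{ACGH85}, its tangent cone has equation
\[
F_0=\det\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\\x_2&x_3&x_4\end{pmatrix}.
\]
The form $F_0$ is invariant under $\mathrm{SL}_2$. Its five partial derivatives are non-zero and have distinct weights, so they are linearly independent. They vanish on the rational normal quartic $R$ where the matrix has rank $1$.

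At a point where the matrix has rank $2$, let $(q_0,q_1,q_2)$ span its kernel, and put $q=q_0+q_1z+q_2z^2$. The adjugate matrix is a non-zero multiple of $(q_iq_j)$, so at this point
\begin{equation}\label{eq:gradient}
\sum_{k=0}^4\frac{\partial F_0}{\partial x_k}\,z^k=c\,q^2\qquad\text{with }c\neq0.
\end{equation}
In particular $R$ is exactly the singular locus of $\{F_0=0\}$. At a general point of the secant line through $a,a'\in R$, the binary quadratic form $q$ is the one with zeros $a$ and $a'$.

\subsection{Nets of polar quadrics}
\begin{lemma}\label{lem:syzygy}
Suppose that $F$ defines a smooth cubic threefold, or that $F=F_0$. Let $Q_1,Q_2,Q_3\in I_F$ be linearly independent. If $\sum\ell_iQ_i=0$ with $\ell_i\in V$, then $\ell_1=\ell_2=\ell_3=0$.
\end{lemma}
\begin{proof}
In the smooth case, a basis of $I_F$ is a regular sequence of quadrics, and has no linear syzygies.

Let $F=F_0$, and write $Q_i$ as the derivative of $F_0$ in a direction $e_i$. A non-zero relation gives a non-zero linear vector field $\theta=\sum\ell_ie_i$, of rank at most $3$, with $\theta F_0=0$. Its flow preserves the singular locus $R$, so $\theta$ is the sum of an element of $\mathfrak{sl}_2$ and a scalar. The scalar is zero, since both $\theta$ and $\mathfrak{sl}_2$ annihilate $F_0$. But every non-zero element of $\mathfrak{sl}_2$ has rank $4$ in the irreducible representation of dimension $5$, a contradiction.
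\end{proof}

\begin{lemma}\label{lem:nets}
Let $\n\subset I_{F_0}$ be a subspace of dimension $3$, with base locus $\Bs(\n)\subset\PP^4$.
\begin{itemize}
\item[i)] If $\Bs(\n)$ contains an irreducible non-degenerate curve $\Gamma\neq R$, then $\deg\Gamma=4$ and $\Bs(\n)=R\cup\Gamma$.
\item[ii)] If $\Bs(\n)$ contains three secant lines of $R$, then the squares of the three corresponding binary quadratic forms are linearly dependent.
\end{itemize}
\end{lemma}
\begin{proof}
The quadrics in $\n$ contain $R$, so they are irreducible, and two independent ones meet in a surface of degree $4$. Suppose that some component of $\Bs(\n)$ is a non-degenerate surface. Its degree is $3$ or $4$. It cannot be $4$, since the surface would then be a complete intersection and lie on only two independent quadrics. So it is a surface of minimal degree, and $\n$ is spanned by the maximal minors of a $2\times3$ matrix of linear forms \cite{EH87}. These have a non-zero linear syzygy, against Lemma \ref{lem:syzygy}.

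It follows that every irreducible non-degenerate curve in $\Bs(\n)$ is a component of $\Bs(\n)$. Such a curve has degree at least $4$. By the refined B\'ezout theorem \cite[Example 12.3.1]{Ful98}, the degrees of all the components of $\Bs(\n)$ add up to at most $8$. This proves i).

By \eqref{eq:gradient}, the quadric $\sum c_k\,\partial F_0/\partial x_k$ contains the secant line corresponding to $q$ if and only if the linear functional $z^k\mapsto c_k$ annihilates $q^2$. In the situation of ii), the three squares are annihilated by a $3$-dimensional space of functionals. They therefore span a space of dimension at most $2$.
\end{proof}

\section{Families of curves and products of forms}\label{sec:families}

\subsection{Spreading out}
\begin{situation}\label{sit}
We are given:
\begin{itemize}
\item a smooth connected variety $B$ of dimension $10$;
\item a family of smooth cubic threefolds over $B$ whose period map is an immersion, with intermediate Jacobians $\mathcal J/B$;
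\item a family $\mathcal C/B$ of smooth, connected, projective curves of genus $h=5+w$;
\item a surjective homomorphism $u\colon\Pic^0_{\mathcal C/B}\to\mathcal J$.
\end{itemize}
\end{situation}

\begin{lemma}\label{lem:spread}
Suppose that the cubics $Y$ for which $J(Y)$ is a quotient of a Jacobian of dimension $h$ do not lie in a countable union of proper closed subsets of the moduli space. Then Situation \ref{sit} occurs for this $h$. The same holds with the additional datum of an involution of the curve whose Prym variety is mapped isogenously onto $J(Y)$.
\end{lemma}
\begin{proof}
The data in question are parametrized by countably many varieties, since schemes of homomorphisms between abelian schemes have countably many components. One of these varieties dominates the moduli space of cubics. Choose in it a subvariety of dimension $10$ that still dominates, and shrink it using generic smoothness.
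\end{proof}

In Situation \ref{sit}, let $\mathcal P$ be the quotient of $\Pic^0_{\mathcal C/B}$ by the image of the dual of $u$. For a point $b\in B$, we write $C$, $J$, $P$ for the fibres, $F$ for the cubic form, and $K$ for the canonical bundle of $C$. Pulling back forms from $J$ and from $P$ gives a decomposition
\[
H^0(K)=V\oplus W,\qquad \dim V=5,\quad \dim W=w.
\]
It comes from an orthogonal decomposition of the variation of Hodge structure of $\mathcal C/B$. The polarization induced on the first summand is proportional to the principal one, because $\End J=\Z$ for very general $b$.

\subsection{The multiplication map}
We write $m\colon\Sym^2H^0(K)\to H^0(2K)$ for multiplication, and $VW$ for the span of the products of elements of $V$ with elements of $W$. Let
\[
\pi\colon H^0(2K)\to T_b^\vee B
\]
be the transpose of the Kodaira--Spencer map, and put $Z=\ker\pi$.

\begin{proposition}\label{prop:basic}
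At every point $b\in B$ the following hold.
\begin{itemize}
\item[i)] The map $\pi\circ m$ is surjective on $\Sym^2V$. In particular the Kodaira--Spencer map is injective, and $\dim Z=3w+2$.
\item[ii)] The kernel of $m$ on $\Sym^2V$ is contained in $I_F$.
\item[iii)] The space $Z$ contains $VW$ and $m(I_F)$.
\item[iv)] We have $\dim VW\leq3w+2$, and the inequality is strict if the forms in $W$ have a common zero.
\end{itemize}
\end{proposition}
\begin{proof}
The composition $\pi\circ m$ is the codifferential of the period map of $\mathcal C/B$. Since the variation of Hodge structure splits, it vanishes on the mixed terms $V\otimes W$. On $\Sym^2V$ it is a non-zero multiple of the codifferential of the period map of $\mathcal J$. As $h^0(2K)=3w+12$, Lemma \ref{lem:conormal} gives i), ii) and iii), and with them the inequality in iv).

Let $x$ be a common zero of $W$. The canonical system has no base points, so $V$ does not vanish at $x$. Some $Q\in I_F$ is non-zero at the resulting point of $\PP(V)$. Then $m(Q)$ lies in $Z$ but not in $VW$.
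\end{proof}

\begin{lemma}\label{lem:pencil}
For every subspace $W'\subset H^0(K)$ of dimension $2$, the kernel of $V\otimes W'\to H^0(2K)$ has dimension at most $2$. Equivalently, $\dim VW'\geq8$.
\end{lemma}
\begin{proof}
Let $\omega_1,\omega_2$ be a basis of $W'$. The map $s\mapsto s\omega_2\otimes\omega_1-s\omega_1\otimes\omega_2$ identifies the kernel with
\begin{equation}\label{eq:U}
U=\{s\in\C(C)\mid sW'\subset V\}.
\end{equation}
Suppose that $U$ contains a subspace $U_0$ with basis $s_1,s_2,s_3$, and consider the map
\[
\textstyle\bigwedge^2U_0\to\Sym^2V,\qquad s\wedge s'\mapsto(s\omega_1)(s'\omega_2)-(s\omega_2)(s'\omega_1).
\]
Every element of $\bigwedge^2U_0$ is decomposable. If $s,s'$ are independent, then $s\omega_1$ is proportional neither to $s\omega_2$ nor to $s'\omega_1$. So the map is injective, by unique factorization.

Its image is killed by $m$, hence lies in $I_F$. This image is spanned by the maximal minors of the $2\times3$ matrix $(s_j\omega_i)$, which have a non-zero linear syzygy. This contradicts Lemma \ref{lem:syzygy}.
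\end{proof}

\subsection{Curves of genus at most seven}
\begin{proposition}\label{prop:seven}
In Situation \ref{sit} we have $h\geq8$.
\end{proposition}
\begin{proof}
The case $w=0$ is excluded by the theorem that the intermediate Jacobian of a very general cubic threefold is not isogenous to a Jacobian (\cite{NP18}, \cite{dGFS25}).

If $w=1$, a generator of $W$ has a zero. Then Proposition \ref{prop:basic}.iv) gives $\dim VW\leq4$, whereas $\dim VW=5$.

Let $w=2$. By Lemma \ref{lem:pencil} and Proposition \ref{prop:basic}.iv), we have $\dim VW=8$ and $W$ has no common zero. So the space $U$ of \eqref{eq:U}, for $W'=W$, has dimension $2$ and consists of functions without poles. This is absurd.
\end{proof}

\section{Curves of genus eight}\label{sec:eight}
Throughout this section we are in Situation \ref{sit} with $h=8$. Thus $\dim W=3$ and $\dim Z=11$. We prove:

\begin{theorem}\label{thm:eight}
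For very general $b\in B$, the curve $C$ is a double cover of a curve of genus $3$ branched at six points, and $u$ restricts to an isogeny from its Prym variety to $J$.
\end{theorem}

\subsection{Curves with an involution}
\begin{lemma}\label{lem:involution}
If $\End J=\Z$ and $C$ has a non-trivial involution $\iota$, then the conclusion of Theorem \ref{thm:eight} holds for $C\to C/\iota$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the genus of $C/\iota$. The number of branch points is $18-4\gamma$, so $\gamma\leq4$. As $J$ is simple and $\dim P=3$, the space $\Hom(\Pic^0_C,J)\otimes\Q$ is spanned by $u$. So $\iota$ acts on $V$ by a sign, which is $-1$ since $\gamma<5$. It also preserves the orthogonal complement $W$. Let $W^-\subset W$ be the anti-invariant part; its dimension is $3-\gamma$.

The invariant part $H^0(2K)^+$ has dimension $3\gamma-3+(18-4\gamma)=15-\gamma$. It contains $m(\Sym^2V)$, so $\pi$ is surjective on it, and $Z\cap H^0(2K)^+$ has dimension $5-\gamma$. This intersection contains $VW^-$. If $W^-\neq0$, then Hopf's lemma on bilinear maps without zero divisors gives
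\[
\dim VW^-\geq\dim V+\dim W^--1=7-\gamma,
\]
a contradiction. Hence $\gamma=3$, and $V$ is the space of all anti-invariant forms.
\end{proof}

The points $b$ for which $C$ has a non-trivial involution form a closed subset of $B$. By the lemma, it is enough to show that this subset is all of $B$. We argue by contradiction: \emph{for the rest of the section we assume, after shrinking $B$, that no fibre of $\mathcal C/B$ has a non-trivial involution.} In particular $C$ is neither hyperelliptic nor bielliptic.

\subsection{Deformations in the complementary threefold}
Consider the map $\varphi\colon C\to P$, defined up to translation. Its image generates $P$, and so has geometric genus at least $3$. If $\varphi$ is not birational onto its image, then by the Riemann--Hurwitz formula $C$ is a triple cover of a curve of genus $3$, with at most two branch points. Such curves depend on $8$ parameters, while $\mathcal C/B$ has $10$ moduli. After shrinking $B$, we may assume that $\varphi$ is always birational onto its image.

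Let $D$ be the divisor of common zeros of $W$, let $d=\deg D$, and put $L=K-D$. We define a vector bundle $N$ of rank $2$ and determinant $L$ by
\[
0\to L^{-1}\to W^\vee\otimes\OO_C\to N\to0.
\]
It is the normal sheaf of $\varphi$ modulo torsion. We also put
\[
\Rel=\ker\bigl(H^0(K)\otimes W\to H^0(2K)\bigr)=H^0(N^\vee\otimes K).
\]
Since $\chi(N)=-d$, Serre duality gives
\begin{equation}\label{eq:rel}
\dim\Rel=h^0(N)+d.
\end{equation}

\begin{definition}
Let $\sigma\colon\Rel\to\Sym^2W$ be the map obtained by projecting the first factor to $W$ along $V$ and then symmetrizing. We call $\Sigma=\ker\sigma$ the space of \emph{skew relations}.
\end{definition}

Explicitly, $\Sigma$ is the direct sum of $\bigwedge^2W$ and the kernel of $V\otimes W\to H^0(2K)$. Therefore
\begin{equation}\label{eq:sigma}
\dim\Sigma=18-\dim VW.
\end{equation}
If $W'\subset W$ has dimension $2$, then $\bigwedge^2W\cap(W\otimes W')=\bigwedge^2W'$. So Lemma \ref{lem:pencil} gives
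\begin{equation}\label{eq:sigmapencil}
\dim\bigl(\Sigma\cap(H^0(K)\otimes W')\bigr)\leq3.
\end{equation}

We shrink $B$ once more, so that $d$, $h^0(N)$ and the rank $\mu\leq6$ of the period map of $\mathcal P/B$ are constant.

\begin{proposition}\label{prop:normal}
We have $h^0(N)\geq7$ and $\dim\Sigma\geq7+d$. If $h^0(N)=7$, then $\Sigma=\Rel$.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{eq:moving}
h^0(N)\geq13-\mu,
\end{equation}
by an argument of Arbarello and Cornalba \cite{AC81}. Let $B'$ be a small ball in a fibre of the period map of $\mathcal P$. It has dimension $10-\mu$, and $\mathcal P$ is constant over it. Choosing base points, we obtain a family of maps $\varphi_b+p\colon C_b\to P$, parametrized by $(b,p)\in B'\times P$. Normal displacement defines a linear map from the tangent space of $B'\times P$ at $(b,p)$ to $H^0(C_b,N)$.

Suppose that this map is nowhere injective. Then on some open subset there is a nowhere vanishing holomorphic vector field in its kernel. Over an integral curve of this field, the map from the total space of the curves to $P$ has rank at most $1$, so the image of $\varphi_b+p$ does not move. Its normalization $C_b$ is then constant. Since the Kodaira--Spencer map is injective, $b$ is constant too. So the image is invariant under a one-parameter family of translations, which is impossible for a curve of geometric genus $8$. This proves \eqref{eq:moving}.

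If $q$ is in the image of $\sigma$, then $m(q)\in VW\subset Z$. The restriction of $\pi\circ m$ to $\Sym^2W$ is the codifferential of the period map of $\mathcal P$, and has rank $\mu$. Hence $\sigma$ has rank at most $6-\mu$. The assertions now follow from \eqref{eq:rel} and \eqref{eq:moving}.
\end{proof}

\subsection{Trigonal curves}
\begin{proposition}\label{prop:trigonal}
The curve $C$ is not trigonal.
\end{proposition}
\begin{proof}
Suppose that it is. By Maroni's theorem (see \cite[6.1]{Sch86}), the canonical curve lies on a scroll $\mathbb F=\PP(\mathcal E)\subset\PP^7$, where $\mathcal E$ is one of the bundles $\OO(3)\oplus\OO(3)$ and $\OO(2)\oplus\OO(4)$ on $\PP^1$. The rulings cut out the $g^1_3$. Restriction gives isomorphisms $H^0(\mathcal E)\cong H^0(K)$ and $H^0(\Sym^2\mathcal E)\cong H^0(2K)$, so we may compute products of forms on $\mathbb F$.

\medskip\noindent\textbf{Step 1: base points on the scroll.}
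If $W$ had no common zero on $\mathbb F$, then the Koszul complex and the vanishing of $H^1(\mathbb F,\OO(-1))$ would give $\Rel=\bigwedge^2W$, against Proposition \ref{prop:normal}. So the base locus of $W$ on $\mathbb F$ is not empty. It lies in the subspace $\PP(V)=\{W=0\}$ of $\PP^7$, where $I_F$ has no common zero. From Proposition \ref{prop:basic}.iii) we obtain
\begin{equation}\label{eq:ten}
\dim VW\leq10.
\end{equation}
If the base locus contains an irreducible curve, the restriction of $I_F$ to this curve has dimension at least $2$. In that case $\dim VW\leq9$.

\medskip\noindent\textbf{Step 2: the subsheaf $\mathcal W\subset\mathcal E$ generated by $W$ has rank $2$.}
First, $V$ generates a subsheaf of rank $2$. Otherwise it would be the space of all sections of a subbundle $\OO(4)$, and the span $W'$ of two consecutive monomials would have $\dim VW'=6$, against Lemma \ref{lem:pencil}.

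Suppose that $\mathcal W$ has rank $1$. Then every ruling contains a base point of $W$, so $\dim VW\leq9$ by Step 1. On the other hand, the forms in $W$ vanishing on a general ruling make up a subspace $W'$ of dimension $2$. The restriction of $VW$ to this ruling has dimension $2$, and it kills $VW'$. So $\dim VW\geq10$ by Lemma \ref{lem:pencil}, a contradiction.

\medskip\noindent\textbf{Step 3: counting relations.}
We now have an exact sequence
\[
0\to\OO(-j)\to W\otimes\OO_{\PP^1}\to\mathcal W\to0,\qquad1\leq j\leq6.
\]
Near a point of $\PP^1$ with local coordinate $t$, there is a basis $e_1,e_2$ of $\mathcal E$ such that $t^re_1,t^{r'}e_2$ is a basis of $\mathcal W$, with $r\leq r'$. Summing over all points, we have $\sum(r+r')=6-j$. Put $c=\sum r$. The divisor $D$ contains $c$ fibres of the $g^1_3$, so $d\geq3c$.

The kernel of $\mathcal E\otimes\mathcal W\to\Sym^2\mathcal E$ is locally $t^{r'}\bigwedge^2\mathcal E$. It is a line bundle of degree $6-\sum r'=j+c$. Hence there is an exact sequence
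\[
0\to H^0(\mathcal E(-j))\to\Rel\to H^0(\OO(j+c)).
\]
We claim that $\Sigma\cap H^0(\mathcal E(-j))$ has dimension at most $6-j$. For $2\leq j\leq6$, already $h^0(\mathcal E(-j))\leq6-j$. For $j=1$, the inclusion $\OO(-1)\to W\otimes\OO$ factors through $W'\otimes\OO$ for a subspace $W'$ of dimension $2$, and the claim follows from \eqref{eq:sigmapencil}.

Thus $\dim\Sigma\leq7+c$. By Proposition \ref{prop:normal}, $\dim\Sigma\geq7+3c$. So $c=0$ and $\dim\Sigma=7$, which contradicts \eqref{eq:sigma} and \eqref{eq:ten}.
\end{proof}

\subsection{The remaining curves}
For a line bundle $A$ on $C$, put
\[
\Cliff(A)=\deg A-2h^0(A)+2=9-h^0(A)-h^1(A).
\]
The curve $C$ has genus $8$ and is not hyperelliptic, trigonal or bielliptic. We use two classical consequences. First, $\Cliff(A)\geq2$ whenever $h^0(A)\geq2$ and $h^1(A)\geq2$. Second, $C$ has only finitely many line bundles of degree $6$ with $h^0\geq3$, by the theorems of Martens and Mumford \cite[IV.5]{ACGH85}.

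\begin{lemma}\label{lem:clifford}
We have $h^0(N)=7$ and $d=0$. There is a line subbundle $A\subset N$ with $h^0(A)\geq2$, and every such subbundle satisfies $\deg A=2h^0(A)$.
\end{lemma}
\begin{proof}
The Grassmannian of planes in $H^0(N)$ has dimension at least $10$, and $h^0(L)\leq8$. So the kernel of $\bigwedge^2H^0(N)\to H^0(L)$ contains a non-zero decomposable element. Its two factors lie in a line subbundle of $N$.

Let $A$ be any line subbundle with $h^0(A)\geq2$, and let $A'=N/A=K-D-A$. The bundle $A'$ is globally generated, and it is non-trivial because $H^0(N^\vee)=0$. So $h^0(A')\geq2$, and both $A$ and $A'$ have Clifford index at least $2$. Now
\[
7\leq h^0(N)\leq h^0(A)+h^0(A')\leq h^0(A)+h^0(K-A)=9-\Cliff(A)\leq7.
\]
Hence $h^0(N)=7$, $\Cliff(A)=2$ and $h^0(A')=h^0(K-A)$. The last equality gives $\Cliff(A')=2-d$, so $d=0$.
\end{proof}

\begin{lemma}\label{lem:large}
There is a line subbundle $A\subset N$ with $h^0(A)\geq4$.
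\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{lem:clifford}, the curve has a $g^1_4$ or a $g^2_6$, necessarily without base points. A $g^2_6$ maps $C$ birationally onto a plane sextic, since $C$ has no involution and is not trigonal. This sextic is singular, and projection from a singular point gives a $g^1_4$. So in both cases $C$ has a base point free pencil $A_0$ of degree $4$.

Since $\det N=K$, Riemann--Roch and Serre duality give $h^0(N(A_0))=h^0(N(-A_0))+8$. The exact sequence
\[
0\to N(-A_0)\to N^{\oplus2}\to N(A_0)\to0
\]
then shows that $h^0(N(-A_0))\geq3$. Therefore, for every $x\in C$, there is a non-zero map $A_0(x)\to N$. The saturation $A_x$ of its image has degree at least $5$. By Lemma \ref{lem:clifford} and our assumption, $A_x$ is a $g^2_6$.

There are finitely many possibilities for the class of $A_x$. For each of them, the class $A_x-A_0$ has degree $2$ and contains at most one effective divisor. Every point $x$ of $C$ would lie on one of these finitely many divisors, which is absurd.
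\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
Take $A$ as in Lemma \ref{lem:large}. The quotient $A'=K-A$ has degree at most $6$. Fix a basis $\omega_1,\omega_2,\omega_3$ of $W$. The surjection $W^\vee\otimes\OO_C\to N\to A'$ is given by sections $\beta_1,\beta_2,\beta_3$ that generate $A'$ and satisfy $\sum\beta_j\omega_j=0$. By Proposition \ref{prop:normal} and Lemma \ref{lem:clifford}, all relations are skew. Thus
\begin{equation}\label{eq:skew}
\sum_j\alpha\beta_j\otimes\omega_j\in\Sigma\qquad\text{for every }\alpha\in H^0(A).
\end{equation}
As $h^0(A)\geq4$, inequality \eqref{eq:sigmapencil} shows that the $\beta_j$ are linearly independent. The plane curve that they define is not a conic, since $C$ has no pencil of degree at most $3$. So the six products $\beta_i\beta_j$ are linearly independent. By Riemann--Roch,
\[
h^0(K-2A')=h^0(2A')-2\deg A'+7\geq1.
\]

Choose a non-zero $\rho\in H^0(K-2A')$. Let $c_{ijk}$ be the coefficient of $\omega_k$ in the projection of the form $\rho\beta_i\beta_j$ to $W$. It is symmetric in $i,j$. By \eqref{eq:skew} with $\alpha=\rho\beta_i$, it is skew in $j,k$. A tensor with both properties is zero. So the six independent forms $\rho\beta_i\beta_j$ all lie in $V$, which has dimension $5$. This is the desired contradiction.
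\end{proof}

\section{Double covers of curves of genus three}\label{sec:covers}

\subsection{Specialization to a hyperelliptic Jacobian}
\begin{theorem}\label{thm:prym}
The intermediate Jacobian of a very general cubic threefold is not isogenous to the Prym variety of a double cover of a smooth curve of genus $3$ branched at six points.
\end{theorem}
\begin{proof}
Suppose the contrary. By Lemma \ref{lem:spread}, we are in Situation \ref{sit} with $h=8$, and $\mathcal C/B$ has an involution $\iota$ for which $V$ is the space of anti-invariant forms.

\medskip\noindent\textbf{Step 1: choosing the degeneration.}
Let $X$ be a hyperelliptic curve of genus $5$ whose twelve branch points are algebraically independent over $\Q$. It cannot be defined over a field of transcendence degree less than $9$.

The image of $B$ is dense in the locus of intermediate Jacobians. By Theorem \ref{thm:collino}, there are a smooth curve $\Delta$, a point $0\in\Delta$ and a morphism $\Delta\setminus\{0\}\to B$ along which the moduli point of $\mathcal J$ tends to $J(X)$. After a finite base change, $\mathcal J$ extends to a principally polarized abelian scheme over $\Delta$ with special fibre $J(X)$, and $\mathcal C$ extends to a stable curve $f\colon\mathcal C\to\Delta$. The involution extends by uniqueness of the stable model. Let $s$ be a local coordinate at $0$.

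Let $u'$ be the dual of $u$. Over $\Delta\setminus\{0\}$ we have $uu'=n$ and $2u'u=n(1-\iota)$ for some integer $n>0$. Homomorphisms of semiabelian schemes over a normal base extend from a dense open subset \cite[I.2.7]{FC90}, so $u$ and $u'$ extend over $\Delta$ and satisfy the same identities. It follows that $(1-\iota)\Pic^0_{C_0}$ is an abelian variety isogenous to $J(X)$, which is simple. It also follows that $u$ identifies the bundle $\mathcal V$ of invariant $1$-forms on $\mathcal J$ with the anti-invariant part of $f_*\omega_{\mathcal C/\Delta}$, also at $s=0$.

\medskip\noindent\textbf{Step 2: the special fibre is irreducible.}
The argument is modelled on Beauville's analysis of nodal double covers \cite{Bea77a}. The anti-invariant part of $\Pic^0_{C_0}$ contains no torus, so $\iota$ acts trivially on the rational homology of the dual graph of $C_0$. Suppose that $\iota$ exchanges $p$ pairs of components. These components are rational: otherwise, by simplicity, two of them would have geometric genus $5$, while $C_0$ has genus $8$.

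The boundary map from anti-invariant $1$-chains to anti-invariant $0$-chains is bijective. So $p$ is also the number of exchanged pairs of edges plus the number of reversed edges. Hence $\iota$ moves at most $4p$ half-edges. By stability, it moves at least $6p$ of them. We conclude that $p=0$, and that $\iota$ preserves every node and both of its branches.

Near a node, we may choose analytic coordinates in which $\mathcal C$ is given by $xy=s^e$ and $\iota$ multiplies $x$ and $y$ by signs. Since $\iota$ fixes $s$ and is not the identity, $\iota(x,y)=(-x,-y)$.

By simplicity, exactly one component of the normalization of $C_0$ has a non-zero Prym variety. Any other component contains a branch of a node, so $\iota$ acts on it non-trivially and with a fixed point. Having trivial Prym variety, it is rational with exactly two fixed points. It then contains at most two branches of nodes, against stability.

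So $C_0$ is irreducible. Its normalization $\widetilde C_0$ is a double cover of a smooth curve $\overline C$ of some genus $\gamma\leq3$, branched at $12-2\gamma$ points. The curve $C_0$ is obtained from $\widetilde C_0$ by identifying $3-\gamma$ disjoint pairs of ramification points.

\medskip\noindent\textbf{Step 3: the limit of the quadrics.}
Choose a period matrix $\tau(s)$ for $\mathcal J$ near $0$. As in the proof of Lemma \ref{lem:conormal}, there is a theta function $\vartheta(\tau(s),z)$ with fixed characteristic that vanishes to order at least $3$ at $z=0$ for all $s$. Its cubic term $F_s\in\Sym^3\mathcal V_s$ depends holomorphically on $s$. For $s\neq0$ it is the equation of the cubic threefold. For $s=0$ it is, up to a non-zero scalar, the determinant $F_0$ of \S\ref{subs:hyperelliptic}. The partial derivatives of $F_0$ are independent, so the spaces $I_{F_s}$ form a subbundle of $\Sym^2\mathcal V$ near $0$.

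For $s\neq0$, multiplication maps $\Sym^2\mathcal V_s$, of dimension $15$, to the invariant quadratic differentials of $C_s$, of dimension $12$. Its kernel is contained in $I_{F_s}$ by Proposition \ref{prop:basic}.ii). Choose $3$-dimensional subspaces of these kernels along a sequence $s\to0$. By compactness of the Grassmannian, we may assume that they converge, to a subspace
\[
\n\subset I_{F_0},\qquad\dim\n=3.
\]
Let $\psi_s\colon C_s\to\PP(\mathcal V_s)$ be the map given by the anti-invariant forms. Any limit along our sequence of points of $\psi_s(C_s)$ lies in $\Bs(\n)$.

\medskip\noindent\textbf{Step 4: curves in the base locus.}
An anti-invariant section of $\omega_{C_0}$ has no residues at the nodes. Hence
\[
\mathcal V_0=H^0(\overline C,K_{\overline C}+\eta),
\]
where $\eta$ is the line bundle of degree $6-\gamma$ defining the double cover. The bundle $K_{\overline C}+\eta$ has degree $4+\gamma\geq2\gamma+1$. It embeds $\overline C$ in $\PP(\mathcal V_0)$ as a non-degenerate curve $\Gamma$ of degree $4+\gamma$. By Step 3, $\Gamma\subset\Bs(\n)$.

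Consider a node of $C_0$, whose branches lie over the distinct points $a,a'\in\Gamma$. In the coordinates of Step 2, a local frame of $\mathcal V$ is a vector of odd functions times $dx/x$, so it has the form
\[
\bigl(v(s)\,x+v'(s)\,y+O(|x|^3+|y|^3)\bigr)\,\frac{dx}{x}.
\]
Here $v(0),v'(0)\in\C^5$ are non-zero and represent $a$ and $a'$. For $\lambda\in\C^\times$, take the point $x=\lambda s^{e/2}$, $y=\lambda^{-1}s^{e/2}$ of $C_s$. As $s\to0$, its image under $\psi_s$ tends to $[\lambda v(0)+\lambda^{-1}v'(0)]$. So $\Bs(\n)$ contains the secant line through $a$ and $a'$.

\medskip\noindent\textbf{Step 5: the contradiction.}
If $\gamma\geq1$, then $\deg\Gamma\geq5$, against Lemma \ref{lem:nets}.i). So $\gamma=0$. Then $\widetilde C_0$ is a hyperelliptic curve of genus $5$ whose Jacobian is isogenous to $J(X)$, and $C_0$ has three nodes. As $\Bs(\n)$ contains a line, it is not a union of two irreducible quartics. Lemma \ref{lem:nets}.i) now gives $\Gamma=R$.

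By Lemma \ref{lem:nets}.ii), three disjoint pairs of branch points of $\widetilde C_0$ define binary quadratic forms with linearly dependent squares. This is a closed condition on six points of $\PP^1$, defined over $\Q$ and invariant under $\mathrm{PGL}_2$. It does not hold identically, as the forms $1$, $z$, $z^2$ show. So $\widetilde C_0$ can be defined over an algebraically closed field $k\subset\C$ of transcendence degree at most $8$.

The abelian variety $J(X)$ is a quotient of $J(\widetilde C_0)$ by a finite subgroup. It is therefore defined over $k$, and so is its principal polarization. By the Torelli theorem, $X$ is defined over $k$. This contradicts the choice made in Step 1.
\end{proof}

\subsection{An example}
The inclusion $\n\subset I_{F_0}$ records the direction from which the intermediate Jacobians approach $J(X)$. The following instance of the bigonal construction \cite{Pan86} shows that the proof needs more than the isogeny class of the special fibre.

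\begin{example}\label{ex:bigonal}
Let $X\colon y^2=f(z)$ be a general hyperelliptic curve of genus $5$. Choose the coordinate $z$ so that $z\mapsto-z$ exchanges two pairs of roots of $f$. Let $\widetilde X$ be the smooth projective model of
\[
y^2=f(z),\qquad y'^2=f(-z),
\]
and let $C$ be its quotient by $(z,y,y')\mapsto(-z,y',y)$. Changing the signs of both $y$ and $y'$ induces an involution $\iota$ of $C$, and $C/\iota$ has function field $\C(z^2,yy')$. As a polynomial in $z^2$, the product $f(z)f(-z)$ has two double roots and eight simple ones, so $C/\iota$ has genus $3$.

The part of the Jacobian of $\widetilde X$ that is anti-invariant under the sign change is isogenous to $J(X)^2$, and the involution defining $C$ exchanges the two factors. So the Prym variety of $(C,\iota)$ is isogenous to $J(X)$, and $C$ has genus $8$.
\end{example}

\section{Curves of genus nine}\label{sec:nine}
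It remains to show that the lower bound is attained. The lines in the next lemma are those considered in \cite{LNR23}.

\begin{lemma}\label{lem:lines}
A general cubic threefold $Y$ contains a line $\ell$ such that two distinct planes through $\ell$ each meet $Y$ in the union of $\ell$ and a double line.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the linear space of cubic forms
\[
a\,x_2x_0^2+b\,x_3x_1^2+x_2x_3\,\lambda+x_4\,Q,
\]
with $a,b\in\C$, $\lambda$ linear and $Q$ quadratic. If $ab\neq0$, the line $x_2=x_3=x_4=0$ and the planes $x_3=x_4=0$ and $x_2=x_4=0$ have the required property. It suffices to show that the action map from $\mathrm{GL}_5\times\mathcal L$ to the space of cubic forms has surjective differential at one point.

Take $G=x_2x_0^2+x_3x_1^2+x_4(x_2^2+x_3^2)$. The image of the differential at $(1,G)$ contains the cubics in the ideal generated by $x_4$, $x_2x_3$ and the partial derivatives of $G$. This ideal is
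\[
(x_4,\ x_2x_3,\ x_0x_2,\ x_1x_3,\ x_0^2,\ x_1^2,\ x_2^2+x_3^2).
\]
The only cubic monomials not divisible by one of the six monomial generators are $x_0x_3^2$, $x_1x_2^2$, $x_2^3$ and $x_3^3$. Modulo those generators, they are the products of $x_2^2+x_3^2$ with $x_0,x_1,x_2,x_3$. So the ideal contains all cubics.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Y$ be a very general cubic threefold. Then $g_{\min}(J(Y))=9$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:seven} and Theorems \ref{thm:eight} and \ref{thm:prym}, Situation \ref{sit} does not occur with $h\leq8$. Lemma \ref{lem:spread} then gives $g_{\min}(J(Y))\geq9$.

For the other inequality, choose $\ell$ as in Lemma \ref{lem:lines}. Projection from $\ell$ makes the blowing-up of $Y$ along $\ell$ a conic bundle over $\PP^2$. We use the following facts from \cite[Ch.~I, II]{Bea77b}. The discriminant $E$ is a quintic whose only singularities are nodes, located exactly at the points where the fibre is a double line. The components of the singular fibres are parametrized by a connected nodal curve $\widetilde E$ of arithmetic genus $11$. It is a double cover of $E$, \'etale over the smooth locus, with a single node over each node of $E$, at which both branches are ramified. Finally, $J(Y)$ is isomorphic to the Prym variety, an abelian subvariety of $\Pic^0_{\widetilde E}$.

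In our case $E$ has at least two nodes, and each of its components contains a node. So $E$ and $\widetilde E$ have the same dual graph. The geometric genera of the components of $E$ add up to at most $4$, so this graph has first Betti number at least $2$. It follows that the geometric genera of the components of $\widetilde E$ add up to at most $9$.

The abelian variety $J(Y)$ maps with finite kernel to the product of the Jacobians of the normalizations of these components. Being simple, it is an isogeny factor of one of them. Hence $g_{\min}(J(Y))\leq9$.
\end{proof}

\begin{corollary}\label{cor:unirational}
Let $Y$ be a very general cubic threefold. Suppose that $\widetilde\PP$ is obtained from $\PP^3$ by successively blowing up points and smooth connected curves, and that there is a surjective morphism $\widetilde\PP\to Y$. Then one of the curves blown up has genus at least $9$.
\end{corollary}
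\begin{proof}
Let $C_i$ be the curves blown up. Pullback embeds the simple Hodge structure $H^3(Y,\Q)$ in $H^3(\widetilde\PP,\Q)=\bigoplus_iH^1(C_i,\Q)(-1)$. So $J(Y)$ is a quotient of one of the Jacobians $J(C_i)$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
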